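# The boundary layer of the convex least squares estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the first-order asymptotics of the least squares estimator of a bounded convex function on $[0,1]^d$, $d\ge6$, when the regression function is fixed, smooth and strongly convex. Cheng and Zhang (2026) showed that the risk is then of order $n^{-5/(2d)}$. We prove that the estimation error is, up to a negligible remainder, a deterministic function concentrated within a distance of order $n^{-1/(2d)}$ of the faces. After rescaling, its profile depends only on $d$ and is given by a fourth-order differential equation. It follows that $n^{5/(2d)}$ times the risk converges to a dimensional constant times an explicit surface integral of the Hessian. The variance and the interior of the cube contribute nothing to the limit.

*Keywords:* convex regression, least squares, boundary layer, bias, homogenization, shape constraints.

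## 1. Introduction and overview: the error at a smooth convex function

Let $\mathcal F$ be the class of convex functions from $\Omega=[0,1]^d$ to $[-1,1]$. We observe $Y_i=f_0(X_i)+\xi_i$, $i\le n$, where $f_0\in\mathcal F$, the $X_i$ are uniform on $\Omega$, the $\xi_i$ are standard normal, and all these variables are independent. The least squares estimator (LSE) $\hat f_n$ is any jointly measurable minimizer of $\sum_i(Y_i-f(X_i))^2$ over $\mathcal F$. Its risk is $R_n=E\int_\Omega(\hat f_n-f_0)^2$. For $d\ge5$ the worst case is well understood:

(a) The minimax risk is of order $n^{-4/(d+4)}$; see Han and Wellner (2016).

(b) The maximal risk of the LSE has the larger order $n^{-2/d}$. Kur, Gao, Guntuboyina and Sen (2024) proved this up to logarithms, which Wang (2026) removed. Their examples change with $n$.

(c) Such suboptimality is, in considerable generality, caused by bias; see Kur, Putterman and Rakhlin (2023).

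For a fixed strongly convex $f_0$ with Lipschitz Hessian, Cheng and Zhang (2026, Theorem 3.3) proved that

$$c\,n^{-5/(2d)}\le R_n\le C\,n^{-5/(2d)},\qquad d\ge6, \tag{1.1}$$

and that $R_n=n^{-1/2+o(1)}$ for $d=5$. Their lower bound comes from a strip along one face, whose width is of order

$$h=n^{-1/(2d)}.$$

The bounds (1.1) do not say whether $n^{5/(2d)}R_n$ converges, whether the strips carry all of the risk, or what the estimator looks like inside them. Our aim is to answer these three questions.

**Assumption 1.** The function $f_0$ is $C^4$ on a neighborhood of $\Omega$, its Hessian $H$ is positive definite on $\Omega$, and $\max_\Omega|f_0|<1$.

The answer involves two objects that depend only on $d$. The first is the constant

$$\gamma=\sup_{\ell>0}\ \ell^{-d}\,E\sup\Big\{\sum_i\xi_i\,g(x_i):\ g=0\text{ off }[0,\ell]^d,\ \ g+\tfrac12|x|^2\text{ convex on }\mathbb R^d\Big\}, \tag{1.2}$$

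where $(x_i)$ is a Poisson process of unit intensity with independent standard normal marks $\xi_i$. We show that $0<\gamma<\infty$. The second is the function $W=S''\in L^2(0,\infty)$, where $S$ is the solution of

$$S''''=S^{-d/(d-1)}-1,\qquad S(0)=S'(0)=0,\qquad S(\infty)=1, \tag{1.3}$$

that minimizes the strictly convex functional $\mathcal D$ of Section 3.

At a point of a face with unit normal $\nu$, put

$$J=(\det H)^{1/d},\qquad \omega=\nu^TH^{-1}\nu,\qquad \alpha=(\gamma J/d)^{1/2},\qquad \beta=(\alpha\omega)^{1/2}.$$

For $x\in\Omega$ and each of the $2d$ faces $F$, let $y_F$ be the projection of $x$ on $F$, let $t_F=|x-y_F|$, and let $s_F=t_F/(h\beta(y_F))$. For $V\in L^2(0,\infty)$ define

$$w_n[V](x)=h^2\sum_F\alpha(y_F)\,V(s_F),\qquad w_n=w_n[W].$$

**Theorem 1.1.** *If $d\ge6$ and Assumption 1 holds, then*

$$E\int_\Omega(\hat f_n-f_0-w_n)^2=o\big(n^{-5/(2d)}\big).$$

Thus $f_0$ affects the leading error only through a local height $\alpha$ and a local width $\beta$. The profile $W$ takes both signs, since $\int_0^sW=S'(s)\to0$ and $W\not\equiv0$.

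**Corollary 1.2.** *Under the same hypotheses,*

$$n^{5/(2d)}R_n\ \longrightarrow\ \Big(\frac\gamma d\Big)^{5/4}\int_0^\infty W^2\ \int_{\partial\Omega}(\det H)^{5/(4d)}\,(\nu^TH^{-1}\nu)^{1/2}. \tag{1.4}$$

*The integrated and the empirical squared errors, multiplied by $n^{5/(2d)}$, converge in $L^1$ to the same limit. The integrated variance of $\hat f_n$ is $o(R_n)$. So is the risk on $\{x:\operatorname{dist}(x,\partial\Omega)\ge t_n\}$ whenever $t_n/h\to\infty$.*

**Example 1.3.** If $f_0(x)=\kappa|x|^2/2$ with $0<\kappa<2/d$, the limit in (1.4) is $2d\,(\gamma/d)^{5/4}\kappa^{3/4}\int_0^\infty W^2$.

The main difficulty is that the LSE gains an amount of order $h^4$ by fitting noise throughout the cube, whereas the boundary layer is worth only $h^5$. We therefore need to compare criteria with an error $o(h^5)$, without knowing the interior contribution to that accuracy.

Several ingredients occur in Cheng and Zhang (2026): the leading term $\int J$, periodic comparison problems, averages of translated fits, bounds on the noise by positive matrix fields, and the removal of cubes on which the error is large. Cell problems like (1.2) are standard in stochastic homogenization; see Dal Maso and Modica (1986) and Armstrong and Smart (2016). Cancelling the unevaluated contributions of two optimizers outside the region where they differ is also how Doss and Wellner (2019) localize a likelihood ratio. What we add is an interior comparison with error $o(h^5)$, together with upper and lower bounds in the layer whose constants agree. The proof does not use (1.1).

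Section 2 states the bounds for the noise process, and Section 3 describes the limit problem at a face. Section 4 reduces Theorem 1.1 to two inequalities. Section 5 lists what remains open. The two inequalities and the results of Section 2 are proved in Appendix A. Appendix B treats the limit problem, and Appendix C collects the auxiliary lemmas.

### 1.1. Notation and terminology

For symmetric matrices, $A:B=\operatorname{tr}(AB)$ and $|A|^2=A:A$, and $A\succeq B$ means that $A-B$ is positive semidefinite. Hessians $D^2g$ of continuous functions are distributions. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Lebesgue $L^2$ norm and inner product, and $\|\cdot\|_n$ for the empirical norm. Put

$$\hat w=\hat f_n-f_0,\qquad \Delta=R_n+h^5,\qquad \mu=\int_{\partial\Omega}\alpha^2\beta .$$

Note that $n=h^{-2d}$. Throughout, $d\ge6$, $n$ is large, and

$$r=h^{1.16},\qquad \rho=h^{1.58},\qquad \eta=h^{0.4},\qquad L=h\log^4n .$$

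Constants $c,C$ depend only on $d$ and $f_0$, and on any subscripts. An event is *negligible* if its probability is $O(n^{-k})$ for every $k$. Maximizers over compact classes are chosen measurably.

We fix three smooth functions:

- $\vartheta:\mathbb R\to[0,1]$ vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.
- $\chi$ is an even probability density supported in the unit ball. We write $\chi_R=R^{-d}\chi(\cdot/R)$ and $\chi_{z,R}=\chi_R(\cdot-z)$.
- $\phi_t$ is the probability density proportional to $\exp(-\sqrt{1+|x|^2/t^2})$. It satisfies $|\nabla\phi_t|\le C\phi_t/t$ and $|D^2\phi_t|\le C\phi_t/t^2$.

For an axis-parallel box $Q$, let $Q^*$ be its concentric double and $a_Q(u)$ the root mean square of $u$ on $Q^*$. To define the family $\mathcal Q(\ell)$, partition $[1/n,1-1/n]$ into intervals $K$ whose length is at most, and comparable to, $\min\{\ell,\operatorname{dist}(K,\{0,1\})\}$, and take all $d$-fold products. The doubles of these boxes lie in the interior of $\Omega$ and have bounded overlap.

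## 2. Uniform bounds for the noise process

Regard $\Omega$ as a subset of the torus $\mathbb T=\mathbb R^d/(4\mathbb Z)^d$. Extend $H$ to a positive definite $C^2$ matrix field on $\mathbb T$, which need not be a Hessian, and extend $\hat w$ by zero.

Continue the sequence $(X_i,\xi_i)$ indefinitely and let $N$ be an independent Poisson$(n)$ variable. Take the first $N$ pairs together with an independent marked Poisson process of intensity $n$ on $\mathbb T\setminus\Omega$. This gives a marked Poisson process $(x_i,\xi_i)$ of intensity $n$ on $\mathbb T$. Define

$$Z(g)=\frac1n\sum_i\xi_ig(x_i).$$

The two samples in $\Omega$ differ by $|N-n|$ pairs. Hence, with the supremum taken over functions that vanish off $\Omega$,

$$E\sup_{|u|\le2}\Big|Z(u)-\frac1n\sum_{i=1}^n\xi_iu(X_i)\Big|\le Cn^{-1/2}=Ch^d=o(h^5). \tag{2.1}$$

The gain per unit volume that unit curvature makes possible is

$$\Gamma=|\mathbb T|^{-1}E\sup_{g\in\mathcal G}Z(g),\qquad \mathcal G=\{g\in C(\mathbb T):D^2g+I\succeq0,\ |g|\le r^2\}.$$

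**Proposition 2.1.** *We have $0<\gamma<\infty$ and $h^{-4}\Gamma\to\gamma$.*

The next result says that curvature $A$ is locally worth $\Gamma(\det A)^{1/d}$. Its upper bound is stated in linear form, in view of the identity $(\det A)^{1/d}=\inf\{T:A/d\}$, where the infimum is over $T\succ0$ with $\det T=1$.

**Theorem 2.2.**

**A.** *Let $2\rho\le R\le r$. There are random variables $\Xi_{z,R}\ge0$, $z\in\mathbb T$, with $(E\,\Xi_{z,R}^2)^{1/2}\le Ch^4\eta\,r/R$ and the following property. Suppose that $A$ is a symmetric matrix with $|A|\le\Lambda$, and that $|g|\le\Lambda R^2$ and $D^2g+A\succeq0$ on $z+[-2R,2R]^d$. Then for every $T\succ0$ with $\det T=1$ and $|T|\le\log n$,*

$$Z(\chi_{z,R}\,g)\le\frac\Gamma d\,T:\{A+D^2(g*\chi_R)(z)\}+|T|\,\Lambda\,\Xi_{z,R}. \tag{2.2}$$

**B.** *Let $r\le R\le h^{1/2}$ and fix $\Lambda$. Let $\psi:\mathbb T\to[0,1]$ and a symmetric matrix field $A$ be deterministic and measurable, with the eigenvalues of $A$ in $[1/\Lambda,\Lambda]$. There is a random continuous $g$, vanishing off the $R$-neighborhood $O$ of $\{\psi>0\}$, such that $|g|\le C_\Lambda r^2$,*

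$$D^2g+(\psi A)*\chi_R+C_\Lambda\frac rR1_OI\succeq0,\qquad EZ(g)\ge\Gamma\int\psi\,(\det A)^{1/d}.$$

The errors in Theorem 2.2 are small enough for the boundary layer, but not for the whole cube. In the interior we use a comparison instead.

**Theorem 2.3.** *Fix $C_0$, on which the constants may depend. There is a random $g^\circ\in C(\mathbb T)$ with*

$$D^2g^\circ+H\succeq0,\qquad |g^\circ|\le Cr^2,\qquad E\|g^\circ\|^2=o(h^5),$$

*and the following property. Let $G\in C(\mathbb T)$ and $b:\mathbb T\to[0,C_0]$ be random, with $b$ constant on the cubes of a fixed grid of mesh comparable to $r$. If $|G|\le h^{3/2}$ and $D^2G+H+bI\succeq0$, then*

$$EZ(G)\le EZ(g^\circ)+Ch^4E\!\int b+o(1)\,(E\|G\|^2+h^5). \tag{2.3}$$

These three results are proved in Appendix A.4.

## 3. The limit problem at a face

Adding $h^2\alpha V(s_F)$ to $f_0$ changes the Hessian, to leading order, into $H+V''\nu\nu^T/\omega$. This multiplies the determinant by $1+V''$. Weighing the resulting gain in noise against the squared error leads to

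$$\mathcal P(V)=\int_0^\infty\Big[d\{(1+V'')^{1/d}-1\}-\tfrac12V^2\Big].$$

To state the dual problem, let $\Psi(u)=u+(d-1)u^{-1/(d-1)}-d$ for $u>0$, and $\Psi(u)=\infty$ otherwise. This function is convex and nonnegative, and it vanishes only at $1$. Put

$$\mathcal D(S)=\int_0^\infty\{\Psi(S)+\tfrac12(S'')^2\},\qquad S\in H^2_{\rm loc}[0,\infty),\quad S(0)=S'(0)=0 .$$

**Proposition 3.1.** *The functional $\mathcal D$ has a unique minimizer $S$. It is smooth and positive on $(0,\infty)$, solves (1.3), and has $S'(\infty)=0$. With $W=S''$, the following hold as $\delta\downarrow0$.*

**A.** *Let $S_\delta(s)=1+(S(s)-1)(1-\vartheta(\delta s))$ and $V_\delta=(\vartheta(\cdot/\delta)S_\delta)''$. Then $\Psi(S_\delta)\le\Psi(S)$, $V_\delta\in C_c^\infty(0,\infty)$, and $V_\delta\to W$ in $L^2$.*

**B.** *There are smooth functions $W_\delta$ on $[0,\infty)$, with bounded support and $W_\delta''>-1$, such that $\mathcal P(W_\delta)\to\mathcal D(S)$.*

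We also need the scaling relations

$$\|w_n[V]\|^2\le Ch^5\int_0^\infty V^2,\qquad h^{-5}\|w_n[V]\|^2\to\mu\int_0^\infty V^2. \tag{3.1}$$

The first follows by a change of variables. The second is immediate when $V$ is bounded with bounded support, since different strips then overlap in volume $O(h^2)$. It extends to $V\in L^2$ by the first.

## 4. Outline of the proof of Theorem 1.1

Fix a small $\delta>0$. On $\Omega$ define

$$\psi_0=\prod_F\vartheta(t_F/L),\qquad \pi_F=\prod_{F'\ne F}\vartheta(t_{F'}/L),\qquad \psi_F=\vartheta(s_F/\delta)\{1-\vartheta(t_F/L)\}\,\pi_F .$$

Extend $\psi_0$ and $\psi_F$ by zero, and let a bar denote convolution with $\chi_r$. Since $\psi_0+\sum_F\psi_F\le1$, the function $\psi_*=1-\bar\psi_0-\sum_F\bar\psi_F$ is nonnegative. In $\Omega$ it vanishes except within $C\delta h$ of a face or within $3L$ of two faces. We decompose

$$Z(\hat w)=Z(\bar\psi_0\hat w)+\sum_FZ(\bar\psi_F\hat w)+Z(\psi_*\hat w). \tag{4.1}$$

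The last term is a remainder. The middle terms are bounded by Theorem 2.2A, with $T$ built from $S$. The first term is compared with $Z(\bar\psi_0g^\circ)$ by Theorem 2.3. Put

$$B_n=EZ(\bar\psi_0g^\circ)+\Gamma\int_\Omega(1-\psi_0)J,$$

which does not depend on $\delta$. In Appendices A.1 and A.2 we prove that

$$EZ(\hat w)\le B_n+\mu h^5\int_0^\infty\Psi(S)+E\langle w_n,\hat w\rangle+o(\Delta). \tag{4.2}$$

In Appendix A.3 we construct, for each $\delta$, a random $w^\circ$ vanishing off $\Omega$ such that $f_0+w^\circ\in\mathcal F$, $E\|w^\circ\|^2=O_\delta(h^5)$, and

$$E\{Z(w^\circ)-\tfrac12\|w^\circ\|^2\}\ge B_n+\mu h^5\,\mathcal P(W_\delta)-o(h^5). \tag{4.3}$$

These two inequalities give the theorem. The residual sum of squares of $\hat f_n$ is at most that of $f_0+w^\circ$. By (2.1) and Lemma C.5, this implies

$$E\{Z(\hat w)-\tfrac12\|\hat w\|^2\}\ge E\{Z(w^\circ)-\tfrac12\|w^\circ\|^2\}-o(\Delta).$$

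When we insert (4.2) and (4.3), the term $B_n$ cancels. Adding $\frac12\|w_n\|^2$ and using (3.1), we obtain

$$\tfrac12E\|\hat w-w_n\|^2\le\mu h^5\{\mathcal D(S)-\mathcal P(W_\delta)\}+o(\Delta).$$

Let $n\to\infty$ and then $\delta\to0$. Proposition 3.1B gives $E\|\hat w-w_n\|^2=o(\Delta)$. Since $\Delta\le2E\|\hat w-w_n\|^2+Ch^5$, it follows that $\Delta=O(h^5)$, and Theorem 1.1 is proved.

Corollary 1.2 follows from the theorem, (3.1) and Lemma C.5. For its last two assertions, note that $w_n$ is deterministic and that $\int_s^\infty W^2\to0$.

## 5. Further problems

**5.1. Dimension five and the interior.** We have not determined the order of the interior risk. A formal linearization suggests that away from the faces the LSE acts as a fourth-order smoother with bandwidth $h$, and hence has variance of order at least $(nh^d)^{-1}=n^{-1/2}$. For $d=5$ this equals $h^5$, so we expect Theorem 1.1 to need an additional random term in that dimension. We have no proof of either statement.

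**5.2. Smoothness and other domains.** Assumption 1 asks for more smoothness than (1.1) requires. It would be good to know whether a Lipschitz Hessian suffices. We also expect (1.4) to hold on every convex polytope.

**5.3. The constant.** We do not know a closed form for $\gamma$. A numerical value would permit a plug-in correction of the boundary bias.

## Appendix A: Proofs

In A.1–A.3, $\delta$ is fixed while $n\to\infty$, and $a_Q=a_Q(\hat w)$. Recall that $|\hat w|\le2$ and that $D^2\hat w+H\succeq0$ in the interior of $\Omega$.

### A.1. The terms near the boundary

*The remainder.* Consider the boxes $Q\in\mathcal Q(h)$ that meet the support of $\psi_*$. There are at most $Ch^{-d}$ of them, and their total volume is at most $Ch$. In coordinates that turn $Q$ into the unit cube, $\psi_*$ has $C^2$ norm at most $C$, independently of $\delta$. The part of $\Omega$ not covered by $\mathcal Q(h)$ has volume $O(1/n)$.

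Apply Lemma C.1 with $c_Q=C(a_Q+h^2)$. Since $E\sum c_Q^2|Q|\le C\Delta$, the Cauchy–Schwarz inequality gives

$$E|Z(\psi_*\hat w)|\le C\Delta^{1/2}\Big\{h^8\sum_Q|Q|^{1-4/d}+h^d\Big\}^{1/2}+\frac Cn .$$

The sum of $|K|^{1-4/d}$ over all the intervals defining $\mathcal Q(h)$ is $O(h^{-4/d})$. Over those within $C\delta h$ of an endpoint it is $O((\delta h)^{1-4/d})$, and over those within $3L$ of an endpoint it is $O(Lh^{-4/d})$. Taking products, the expression in braces is at most $C\delta^{1-4/d}h^5+Ch^4L^2+h^d$. Therefore

$$E|Z(\psi_*\hat w)|\le\{C\delta^{1/6}+o(1)\}\Delta. \tag{A.1}$$

*The face terms.* Fix $F$ with normal $\nu$. For $z$ in the support of $\psi_F$, evaluate $H$, $J$ and $\omega$ at $z$, write $u=S_\delta(s_F)$, and set

$$T_F=J\Big\{u^{-1/(d-1)}H^{-1}+\big(u-u^{-1/(d-1)}\big)\frac{H^{-1}\nu\nu^TH^{-1}}{\omega}\Big\}.$$

The matrix $H^{1/2}T_FH^{1/2}/J$ has the eigenvalue $u$ once and the eigenvalue $u^{-1/(d-1)}$ with multiplicity $d-1$. Thus $T_F\succ0$, $|T_F|\le C_\delta$, and

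$$\det T_F=1,\qquad T_F:H=J\{d+\Psi(u)\},\qquad \nu^TT_F\nu=J\omega u. \tag{A.2}$$

Apply (2.2) to $\hat w$ with $R=r$, $T=T_F(z)$ and $A=H(z)+CrI$. By Lemma C.1 we may take $\Lambda=C(1+r^{-2}a_{z+[-2r,2r]^d})$. Now integrate against $\psi_F(z)\,dz$. The support of $\psi_F$ has volume $O(L)$, so the error terms, including the one from $CrI$, have total expectation at most

$$C_\delta h^4\eta\,\big(L+r^{-2}L^{1/2}R_n^{1/2}\big)\le C_\delta\big(h^{5.4}+h^{2.58}R_n^{1/2}\big)\log^4n=o(\Delta).$$

Two integrations by parts give

$$EZ(\bar\psi_F\hat w)\le\frac\Gamma d\int\psi_F\,T_F:H+E\langle q_F*\chi_r,\hat w\rangle+o(\Delta),\qquad q_F=\frac\Gamma d\sum_{i,j}\partial_i\partial_j(\psi_FT_F)_{ij}.$$

By (A.2), the part of $q_F$ in which both derivatives act on $s_F$ through $t_F$ equals

$$\frac{\Gamma J\omega}{d\,h^2\beta^2}\,\pi_FV_\delta(s_F)=(1+o(1))\,h^2\alpha\,\pi_FV_\delta(s_F).$$

The other terms are $O_\delta(h^3/L)$ on $\{t_F\le C_\delta h\}$ and $O_\delta(h^4/L^2)$ on $\{t_F\le2L\}$. Their $L^2$ norm is therefore $o(h^{5/2})$. Replacing $\pi_F$ by $1$ and convolving with $\chi_r$ each change the main term by $o(h^{5/2})$ in $L^2$. Hence

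$$\Big\|\sum_Fq_F*\chi_r-w_n[V_\delta]\Big\|=o(h^{5/2}).$$

Using (A.2), Propositions 2.1 and 3.1A, and (3.1), we conclude that

$$\sum_FEZ(\bar\psi_F\hat w)\le\Gamma\int_\Omega(1-\psi_0)J+\mu h^5\int_0^\infty\Psi(S)+E\langle w_n,\hat w\rangle+\{C\|V_\delta-W\|+o(1)\}\Delta. \tag{A.3}$$

### A.2. The interior term

Let $\ell=h\log n$, and consider the cubes of a grid of mesh $\ell$ that meet the support of $\bar\psi_0$. Call such a cube *bad* if $a_Q>\ell^2$. Then

$$\sum_{Q\text{ bad}}|Q|\le C\ell^{-4}\|\hat w\|^2,\qquad \sum_{Q\text{ bad}}a_Q|Q|\le C\ell^{-2}\|\hat w\|^2. \tag{A.4}$$

Choose a smooth $\zeta$ with values in $[0,1]$ that vanishes on the bad cubes and equals $1$ off the bad cubes and their neighbors, with $|\nabla\zeta|\le C/\ell$ and $|D^2\zeta|\le C/\ell^2$. Apply Lemma C.1 with $c_Q=C(a_Q+\ell^2)$ on the bad cubes and their neighbors, and $c_Q=0$ elsewhere. By (A.4),

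$$E|Z(\bar\psi_0(1-\zeta)\hat w)|\le Ch^4\ell^{-4}R_n+CR_n^{1/2}h^{d/2}=o(\Delta). \tag{A.5}$$

We now test the optimality of $g^\circ$ against the function

$$G=\bar\psi_0\zeta\hat w+(1-\bar\psi_0)g^\circ .$$

On cubes that are not bad, Lemma C.1 gives $|\hat w|\le C\ell^2$ and $|\nabla\hat w|\le C\ell$. It also gives $|\nabla g^\circ|\le Cr$. In particular $|G|\le h^{3/2}$, and clearly $E\|G\|^2\le C\Delta$.

By the product rule, $D^2G+H+bI\succeq0$, where $b$ is the essential supremum, on each cube of the $r$-grid, of the norm of the terms in which a cutoff is differentiated. The bounds above show that $b\le C_0$ for some $C_0=C_0(d,f_0)$. The terms containing $g^\circ$ are $O(r/L)=o(1)$, so they do not affect the choice of $C_0$.

Away from the bad cubes and their neighbors, $b$ is supported in a layer of volume $O(L)$. Cover this layer by cubes $Q'$ of side $\ell'=h/\log n$. On each of them Lemma C.1 bounds the differentiated terms by $CL^{-1}(\ell'+a_{Q'}/\ell')$. By (A.4) and the Cauchy–Schwarz inequality,

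$$h^4E\!\int b\le Ch^4\Big\{\frac{R_n}{\ell^4}+\ell'+\frac{R_n^{1/2}}{\ell'L^{1/2}}\Big\}\le\frac{C\Delta}{\log n}.$$

Theorem 2.3 now gives $EZ(G)\le EZ(g^\circ)+o(\Delta)$. Subtract $EZ((1-\bar\psi_0)g^\circ)$ from both sides and use (A.5):

$$EZ(\bar\psi_0\hat w)\le EZ(\bar\psi_0g^\circ)+o(\Delta). \tag{A.6}$$

Insert (A.1), (A.3) and (A.6) into (4.1), and let $n\to\infty$ and then $\delta\to0$. This proves (4.2).

### A.3. Construction of the competitor

Constants in this subsection may depend on $\delta$. On $\Omega$ put

$$v=h^2\sum_F\pi_F\,\alpha(y_F)W_\delta(s_F),\qquad A=H+D^2v,$$

and let $v=0$ and $A=H$ elsewhere. The summands of $v$ have disjoint supports, each contained in a strip of width $Ch$. On the support of the summand for $F$, uniformly,

$$A=H+\pi_FW_\delta''(s_F)\,\nu\nu^T/\omega+o(1).$$

Hence the eigenvalues of $A$ lie in $[c,C]$, and there $(\det A)^{1/d}=J(1+\pi_FW_\delta''(s_F))^{1/d}+o(1)$. Let $R=(rh)^{1/2}$ and $\varepsilon=R/h=r/R=h^{0.08}$. For $x,z\in\Omega$ with $|x-z|\le R$ we have $|A(x)-A(z)|\le C\varepsilon$.

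Apply Theorem 2.2B with $\psi=1-\psi_0$ on $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge2R\}$ and $\psi=0$ elsewhere. Call the resulting function $g_1$. Since $\gamma J=d\alpha^2$ on $\partial\Omega$ and $R=o(h)$,

$$EZ(g_1)\ge\Gamma\int_\Omega(1-\psi_0)J+\mu h^5\int_0^\infty d\{(1+W_\delta'')^{1/d}-1\}-o(h^5). \tag{A.7}$$

The function $g=\bar\psi_0g^\circ+g_1$ vanishes off $\Omega$ and is bounded by $Cr^2$. Let $O$ be the $3L$-neighborhood of $\partial\Omega$. We have $A=H$ on the support of $\bar\psi_0$, and $\psi*\chi_R\le1-\bar\psi_0+C\varepsilon1_O$. Therefore

$$D^2g+A+eI\succeq0,\qquad e=C\varepsilon\,1_O*\phi_L .$$

Here $\int e\le C\varepsilon L=o(h)$. Lemma C.4 gives $g'$ with $|g'|\le|g|$, $D^2g'+A\succeq0$ and $EZ(g')\ge EZ(g)-o(h^5)$. Moreover,

$$E\|g'\|^2\le2E\|g^\circ\|^2+Cr^4L=o(h^5).$$

Take $w^\circ=v+g'$. Then $f_0+w^\circ$ is convex on $\Omega$, and it belongs to $\mathcal F$ because $|w^\circ|\le Ch^2$. Since $v$ is deterministic, $EZ(v)=0$. Also $E\|w^\circ\|^2=\mu h^5\int W_\delta^2+o(h^5)$. Together with (A.7), these facts prove (4.3).

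### A.4. Proofs for Section 2

**Proof of Proposition 2.1.** Lemma C.1, applied on cubes of side comparable to $r$, gives $\Gamma\le Ch^4$.

Let $\gamma_\ell>0$ be the quantity whose supremum over $\ell$ is taken in (1.2). The functions occurring there are bounded by $C\ell^2$, by convexity along lines. The change of scale $g\mapsto h^4g(\cdot/h^2)$ passes from intensity $1$ to intensity $n$. Thus (C.2) with $T=I$ gives, for fixed $\ell$,

$$h^4\gamma_\ell\le\Gamma\,(1+Ch^4\ell^2/r^2).$$

Hence $\gamma\le\liminf h^{-4}\Gamma<\infty$.

Conversely, let $\varphi$ be a smooth cutoff supported in $\Omega$ that equals $1$ at distance at least $r^{1/2}$ from $\partial\Omega$. For $g\in\mathcal G$, the function $\varphi g/(1+Cr^{1/2})$ rescales to an admissible function in (1.2) with $\ell=h^{-2}$. By (C.3), $h^4\gamma\ge\Gamma(1-Cr^{1/2})$. ∎

**Proof of Theorem 2.2A.** By homogeneity and stationarity, take $\Lambda=1$ and $z=0$. Let $\Xi$ be the smallest nonnegative number for which (2.2) always holds, and put $B=[-R,R]^d$.

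On $\frac32B$ the function $u=g+x^TAx/2$ is convex, bounded by $CR^2$ and $CR$-Lipschitz. By (C.1), the class of such functions has a $\rho^2$-net $\mathcal N$ in the supremum norm, consisting of members of the class, with $\log|\mathcal N|\le C(R/\rho)^d$. Write $u=u_0+p$ with $u_0\in\mathcal N$ and $|p|\le\rho^2$.

*The net.* Condition on the points, apply Dudley's entropy bound with (C.1), and then average over the number of points in $B$. The maximum of $|Z(\chi_Ru_0)|$ over $\mathcal N$ has root mean square at most

$$\frac{CR^2}{(nR^d)^{1/2}}\int_0^C\min\{t^{-d/4},(R/\rho)^{d/2}\}\,dt\le\frac{C\rho^2}{(n\rho^d)^{1/2}}\le Ch^{4.42}. \tag{A.8}$$

The same bound holds for $\sup_{|A|\le1}|Z(\chi_R\,x^TAx)|$, which involves a space of fixed dimension.

*The remainder.* A partial derivative of a convex function lies between its backward and forward difference quotients. Applying this to $u$ and to $u_0$, we get, almost everywhere on $B$,

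$$|\partial_jp(x)|\le2\rho+\rho^{-1}\{u_0(x+\rho e_j)-2u_0(x)+u_0(x-\rho e_j)\}.$$

The right side depends only on $u_0$. By telescoping and the Lipschitz bound, its integral over $B$ is at most $C\rho R^d$. The product rule therefore gives

$$D^2(\chi_Rp)+\chi_RD^2u_0+m_0I\succeq0,$$

where $m_0\ge0$ is supported in $B$, depends only on $u_0$, and satisfies $\int m_0\le C\rho/R$.

Let $\mathcal K(u_0)$ be the family of the functions $\chi_Rp$ that arise in this way. They are bounded by $\rho^2\chi_R$, and $\rho^2/r^2\le\rho/R$. So (C.2) gives, for all the matrices $T$ in question,

$$E\sup_{\mathcal K(u_0)}Z\le\frac\Gamma d\int\chi_R\,T:D^2u_0+C|T|h^4\rho/R. \tag{A.9}$$

Taking $T=I$ shows that this mean is at most $Ch^4$. Apply Lemma C.2 to these families with

$$a=C\rho^2R^{-d},\qquad s^2=C\rho^4R^{-d},\qquad x=C(R/\rho)^d\log^2n.$$

Since $(n\rho^d)^{-1}\le h^{2.52}$, each supremum exceeds its mean by at most $Ch^{4.42}\log n$ outside a negligible event.

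Finally, $|\int\chi_RD^2(u-u_0)|\le C\rho^2/R^2$ and $\int\chi_RD^2u=A+D^2(g*\chi_R)(0)\succeq0$. On the negligible event we use $\Xi\le CR^{2-d}n^{-1}\sum_i|\xi_i|$. Since $\rho/R=h^{0.42}r/R$, these estimates together with (A.8) and (A.9) give the stated bound on $E\,\Xi^2$. ∎

**Proof of Theorem 2.2B.** For each $z$, put $\kappa=(\det A(z))^{1/d}$ and $P=(A(z)/\kappa)^{1/2}$. Let $g_z$ maximize $Z$ among the functions

$$x\mapsto\kappa\,\chi_{z,R}(x)\,g_0(P(x-z)),\qquad g_0\in\mathcal G .$$

Since $\det P=1$, a change of variables and (C.3) give $EZ(g_z)\ge\kappa\Gamma$. Since $|g_0|\le r^2$ and $|\nabla g_0|\le Cr$,

$$D^2g_z+\chi_{z,R}A(z)+C_\Lambda rR^{-d-1}1\{|x-z|\le R\}\,I\succeq0 .$$

The function $g=\int\psi(z)g_z\,dz$ has the required properties. ∎

For Theorem 2.3, let $\Pi$ be the Fourier projection on $\mathbb T$ onto the frequencies $k$ with $\max_j|k_j|\le1/r$. Its rank is at most $Cr^{-d}$, and its norm on $C(\mathbb T)$ is at most $C\log^dn$. Write $\Gamma_H=\Gamma\int_{\mathbb T}J$. The next lemma shows that a nearly optimal function oscillates less than its uniform bound would allow. This is essential when $d=6$, because $r^4$ is larger than $h^5$.

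**Lemma A.1.** *Let $g\in C(\mathbb T)$ be random, with $D^2g+H\succeq0$, $|g|\le Cr^2$ and $EZ(g)\ge\Gamma_H-Ch^4\eta$. Then*

$$E\|g-\Pi g\|^2\le Cr^4\eta\log n=o(h^5).$$

*Proof.* Let $2\rho\le R\le r$ and $g_R=g*\chi_R$. The matrix $A_z=H(z)+CRI+D^2g_R(z)$ is positive semidefinite. It satisfies $|A_z|\le Cr/R$, because $|\nabla g|\le Cr$. Let $N_z$ be the traceless part of $H^{-1/2}A_zH^{-1/2}$, and put

$$T=JH^{-1/2}\exp(-cRN_z/r)\,H^{-1/2}$$

with $c$ small. Then $\det T=1$ and $|T|\le C$. Expanding the exponential gives

$$T:A_z\le JH^{-1}:A_z-c'(R/r)|N_z|^2 .$$

Integration by parts shows that $\int JH^{-1}:A_z\,dz=d\int J+O(r)$. Apply (2.2) with $\Lambda=C(r/R)^2$, integrate over $z$, and take expectations. Since $\Gamma\ge ch^4$, the result is

$$EZ(g)\le\Gamma_H-ch^4\frac Rr\,E\!\int|N_z|^2dz+Ch^4\eta\Big(\frac rR\Big)^3 .$$

Hence $E\int|N_z|^2dz\le C\eta(r/R)^4$.

For $M=H^{-1/2}D^2g_R\,H^{-1/2}$, two integrations by parts give

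$$\int(\operatorname{tr}M)^2=\int|M|^2+O(\|\nabla g_R\|\,\|D^2g_R\|).$$

The traceless part of $M$ has squared norm $|M|^2-(\operatorname{tr}M)^2/d$, and it differs from $N_z$ by $O(R)$. It follows that $\|D^2g_R\|^2\le C\int|N_z|^2dz+Cr^2$, and so

$$R^4\,E\|D^2g_R\|^2\le Cr^4\eta .$$

The Fourier transform of $\chi$ is at least $1/2$ on the unit ball. Thus the frequencies $1/(2R)<|k|\le1/R$ contribute at most $Cr^4\eta$ to $E\|g\|^2$. Sum over $R=2^{-j}r\ge2\rho$. The frequencies above $1/(4\rho)$ contribute at most $C\rho^2\|\nabla g\|^2\le Cr^4\eta$. Finally, $r^4\eta=h^{5.04}$. ∎

**Proof of Theorem 2.3.** We first remove the low frequencies of $G$, and then average over translations.

*Step 1: functions without low frequencies.* If $\Pi g=0$ and $D^2g\succeq-\Lambda I$, then $|g|\le C\Lambda r^2$. To see this, let $\mathsf k$ be a product of Jackson kernels. It is an even probability density in the range of $\Pi$ with second moment at most $Cr^2$, and $g*\mathsf k=0$. Integrate against $\mathsf k(y)$, in this order, the inequalities

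$$2g(x)\le g(x+y)+g(x-y)+\Lambda|y|^2,\qquad g(x)\ge2g(x+y)-\sup g-\Lambda|y|^2 .$$

*Step 2: the comparison function.* Take $C_1$ large, depending on $C_0$. Let $g^\circ$ maximize $Z(g)-\|g\|^2$ over $\{g:D^2g+H\succeq0,\ |g|\le C_1r^2\}$, and let $\Phi$ be the expected maximum. Lemma C.1 gives $\Phi\le Ch^4$.

Apply Theorem 2.2B with $\psi=1$, $A=H$ and $R=h^{1/2}$, and divide the resulting function by $1+Ch^{1/2}$. This produces an admissible function. Since $r^4\le h^4\eta$,

$$\Phi\ge\Gamma_H-Ch^4\eta. \tag{A.10}$$

For a bounded matrix field $M$ define

$$U(M)=E\sup\{Z(g):\Pi g=0,\ D^2g+M\succeq0\}.$$

Let $e$ be deterministic and satisfy the hypotheses of Lemma C.4, with constants depending only on $C_0$, $d$ and $f_0$. We claim that

$$U(H+eI)\le\Phi+Ch^4\int e+o(h^5). \tag{A.11}$$

Let $g$ attain the supremum on the left. By Step 1, $|g|\le C_1r^2$. Lemma C.4 turns $g$ into a function $g'$ that is admissible for $\Phi$, with

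$$EZ(g')\ge U(H+eI)-Ch^4\int e,\qquad \|\Pi g'\|^2\le\|g-g'\|^2\le Cr^4\int e .$$

If $EZ(g')\le\Phi$, the claim follows. Otherwise (A.10) allows us to apply Lemma A.1, which gives $E\|g'\|^2\le Cr^4\int e+o(h^5)$. The claim then follows from $\Phi\ge EZ(g')-E\|g'\|^2$.

*Step 3: discretization.* Given $(G,b)$, make three roundings:

- Round the Fourier coefficients of $\Pi G$ to multiples of $n^{-3}$. The resulting function $v$ is within $1/n$ of $\Pi G$ in $C^2$ norm.
- Round $b+1/n$ up to a multiple of $1/n$, and call the result $b'$.
- Let $s$ be the smallest number $2^jh^{5/2}$, $j\ge0$, that is at least $\|G\|$.

The number of triples $(v,b',s)$ that can arise is at most $e^x$, where $x=Cr^{-d}\log n$. Note that $x/n\le Ch^{5.04}\log n=o(h^5)$. With $M=H+b'I+D^2v$, the function $G-\Pi G$ belongs to

$$\mathcal K(v,b',s)=\{g:\Pi g=0,\ D^2g+M\succeq0,\ \|g\|\le s,\ |g|\le h^{4/3}\}.$$

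We also have $|v|\le h^{4/3}$ and $\|v\|\le2s$.

*Step 4: averaging.* Let $t=h^{0.6}$. Since $H$ is $C^2$ and $\phi_t$ is even,

$$M*\phi_t\preceq H+eI,\qquad e=Ct^2+(b'+Ct^{-2}|v|)*\phi_t .$$

This $e$ is bounded and satisfies the derivative bounds of Lemma C.4. By Lemma C.3 and (A.11),

$$E\sup_{\mathcal K(v,b',s)}Z\le U(H+eI)\le\Phi+Ch^4\int b'+Ch^{2.8}s+o(h^5).$$

These means are also at most $Ch^4$, by (A.11). Lemma C.2 then shows that, outside a negligible event, each supremum exceeds its mean by at most $Cs(x/n)^{1/2}+o(h^5)=o(1)s^2$. The negligible event contributes $o(h^5)$ to the expectations below, because $n^{-1}\sum_i|\xi_i|$ has bounded second moment.

Expanding in an orthonormal basis of the range of $\Pi$ gives $EZ(\Pi G)\le(E\|G\|^2)^{1/2}(x/n)^{1/2}$. Altogether,

$$EZ(G)\le\Phi+Ch^4E\!\int b+o(1)(E\|G\|^2+h^5).$$

Since $\Phi=EZ(g^\circ)-E\|g^\circ\|^2$, this implies (2.3). The choice $G=g^\circ$, $b=0$ gives $E\|g^\circ\|^2=o(h^5)$. ∎

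## Appendix B: The limit profile

**Proof of Proposition 3.1.** The functional $\mathcal D$ is finite at any smooth function, positive on $(0,\infty)$, that equals $s^2$ near $0$ and $1$ for large $s$. Along a minimizing sequence, a subsequence of the second derivatives converges weakly in $L^2$, and the functions then converge pointwise. Fatou's lemma gives a minimizer $S$, and strict convexity gives uniqueness.

*Positivity.* Compare $S$ with $S+\varepsilon\varphi$, where $0\le\varphi\in C_c^\infty(0,\infty)$, and let $\varepsilon\downarrow0$. By monotone convergence,

$$\int\varphi\,S^{-d/(d-1)}\le\int\varphi+\int S''\varphi''<\infty .$$

Since $S$ is locally Lipschitz and $d/(d-1)>1$, $S$ has no zero in $(0,\infty)$. So $S$ satisfies the Euler–Lagrange equation in (1.3), and is smooth.

*Behavior at infinity.* The integral of $\Psi(S)+W^2$ over $[j,j+1]$ tends to zero. On that interval $S$ is therefore close in $C^1$ to an affine function and close in measure to $1$. Hence $S\to1$ and $S'\to0$. Since $\Psi(u)$ is comparable to $(u-1)^2$ near $1$, we have $S-1\in L^2$. The equation then gives $S-1\in H^4(1,\infty)$, and $W$, $W'$ and $W''$ tend to zero.

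*Part A.* The inequality $\Psi(S_\delta)\le\Psi(S)$ follows from convexity. Put $\epsilon(s)=(\int_0^sW^2)^{1/2}$. Then

$$|S'(s)|\le s^{1/2}\epsilon(s),\qquad S(s)\le s^{3/2}\epsilon(s). \tag{B.1}$$

So the cutoff near $0$ changes $S''$ by at most $C\epsilon(2\delta)$ in $L^2$. The cutoff near infinity changes it by $o(1)$, because $S-1\in H^2(1,\infty)$.

*Part B.* The equation reads $1+W''=S^{-d/(d-1)}$. It implies

$$d\{(1+W'')^{1/d}-1\}=\Psi(S)+SW''=\Psi(S)+W^2+(SW'-S'W)'. \tag{B.2}$$

Write $SW'-S'W=(SW)'-2S'W$, and average it against the probability density $\chi_1^{(1)}((s-\delta)/\delta)/\delta$, where $\chi_1^{(1)}$ is a fixed smooth density supported in $(0,1)$. Integration by parts and (B.1) bound the average by $C\epsilon(2\delta)^2$ in absolute value. Hence there are points $\delta'\in[\delta,2\delta]$ with $(SW'-S'W)(\delta')\to0$.

Let $V(s)=W(s)(1-\vartheta(\delta s))$ and $W_\delta=V(\cdot+\delta')$. On $[1/\delta,\infty)$, $V''$ tends to zero uniformly and in $L^2$. Thus $W_\delta''>-1$ for small $\delta$, and this range contributes $-W'(1/\delta)+o(1)=o(1)$ to $\mathcal P(W_\delta)$. Integrating (B.2) over $[\delta',1/\delta]$ now gives

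$$\mathcal P(W_\delta)\to\int_0^\infty\{\Psi(S)+\tfrac12W^2\}=\mathcal D(S).\qquad∎$$

## Appendix C: Lemmas

We use the theorem of Bronshtein (1976): in the supremum norm, the convex functions on $[0,1]^d$ that are bounded by $1$ and $1$-Lipschitz have covering numbers satisfying

$$\log N(t)\le Ct^{-d/2},\qquad 0<t\le1. \tag{C.1}$$

For a box $Q$, let $\mathcal C(Q)$ consist of the functions that, in coordinates turning $Q$ into the unit cube, are bounded by $1$, are $1$-Lipschitz and have Hessian $\succeq-I$. Multiplication by a nonnegative function with bounded $C^2$ norm in these coordinates maps $\mathcal C(Q)$ into a constant multiple of itself. Put $\Theta_Q=\sup_{g\in\mathcal C(Q)}|Z(g1_Q)|$.

**Lemma C.1.** *If $D^2u\succeq-\Lambda I$ on $Q^*$, then*

$$u|_Q\in C\{a_Q(u)+\Lambda\operatorname{diam}(Q)^2\}\,\mathcal C(Q).$$

*In particular, $|g|\le Cr^2$ and $D^2g\succeq-CI$ on $\mathbb T$ imply $|\nabla g|\le C'r$. Further, $E\Theta_Q\le C|Q|(n|Q|)^{-2/d}$, and for any $p$ boxes and random $c_Q\ge0$,*

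$$E\sum_Qc_Q\Theta_Q\le CE\sum_Qc_Q|Q|(n|Q|)^{-2/d}+\Big(\frac pn\,E\sum_Qc_Q^2|Q|\Big)^{1/2}.$$

*Proof.* After adding a quadratic to $u$, the first assertion is the standard interior estimate for convex functions (Evans and Gariepy, 1992, Section 6.3).

Given that $Q$ contains $m\ge1$ points, Dudley's bound and (C.1) show that the mean of $n\Theta_Q$ is at most

$$C\Big(m\varepsilon+\sqrt m\int_\varepsilon^2t^{-d/4}dt\Big).$$

Take $\varepsilon=m^{-2/d}$ and apply Jensen's inequality. The Poincaré inequality for Poisson processes (Last and Penrose, 2018, Theorem 18.7) gives $\operatorname{Var}\Theta_Q\le|Q|/n$. The last assertion follows by centering $\Theta_Q$ and applying the Cauchy–Schwarz inequality. ∎

**Lemma C.2.** *Let $x\ge\log^2n$, and let $\mathcal K_j\subset C(\mathbb T)$ be at most $e^x$ nonempty deterministic families. Suppose that $|g|\le a_j$ and $\|g\|\le s_j$ for $g\in\mathcal K_j$, and let $m_j=E\sup_{\mathcal K_j}Z$. Outside a negligible event, for all $j$,*

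$$\sup_{\mathcal K_j}Z\le m_j+C\Big\{\frac{(s_j^2+a_jm_j\log n)\,x}n\Big\}^{1/2}+\frac{Ca_j\,x\log n}n .$$

*Proof.* Let $Y$ be the supremum of countably many sums of i.i.d. centered terms bounded by $1$, each sum having variance at most $v$. Bousquet (2002) proved that

$$P\{Y>EY+\sqrt{2t(v+2EY)}+t/3\}\le e^{-t}.$$

This passes to Poisson sums by binomial approximation. Replace each mark $\xi_i$ by $\xi_i1\{|\xi_i|\le\log n\}$. This changes $Z$ only on a negligible event, and it changes $m_j$ by at most $a_j/n$. Apply the inequality with $t=2x$ and take a union bound. ∎

**Lemma C.3.** *Let $\mathcal K\subset C(\mathbb T)$ be a nonempty deterministic family whose members satisfy $D^2g+M\succeq0$ and $|g|\le a$, where $M$ is a matrix measure and $a$ is a bounded function. For every probability density $\phi$,*

$$E\sup_{\mathcal K}Z\le E\sup\{Z(g):D^2g+M*\phi\succeq0,\ |g|\le a*\phi\}.$$

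*If $\Pi g=0$ on $\mathcal K$, this constraint may be added on the right.*

*Suppose that $M$ and $a$ are supported in a cube $B$, that $T\succ0$ and $\det T=1$, and that $B$ and $T^{-1/2}B$ have diameter at most $1$. Then*

$$E\sup_{\mathcal K}Z\le\Gamma\Big\{\frac1d\int T:M+\frac1{r^2}\int a\Big\}. \tag{C.2}$$

*Finally, for continuous $\varphi\ge0$,*

$$E\sup_{g\in\mathcal G}Z(\varphi g)\ge\Gamma\int\varphi. \tag{C.3}$$

*Proof.* By separability we may assume that $\mathcal K$ is finite. Let $g_y\in\mathcal K$ maximize $Z(g(\cdot-y))$. The function $\int g_y(\cdot-y)\phi(y)\,dy$ satisfies the averaged constraints. By stationarity, the expected value of $Z$ at this function is $E\sup_{\mathcal K}Z$.

For (C.2), replace $g$ by $g(T^{1/2}\,\cdot)$. This preserves the law of the supremum and reduces the claim to $T=I$. Now average as above over all translations, and also over the permutations and reflections of the coordinates. The averaged function $\bar g$ satisfies $D^2\bar g+c_1I\succeq0$ and $|\bar g|\le c_2r^2$, where

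$$c_1=\frac1{d|\mathbb T|}\int\operatorname{tr}M\ge0,\qquad c_2=\frac1{r^2|\mathbb T|}\int a .$$

Thus $\bar g\in(c_1+c_2)\mathcal G$, which gives (C.2).

For (C.3), write $g\int\varphi=\int\varphi(\cdot-y)\,g\,dy$, move the supremum inside the integral, and use stationarity. ∎

**Lemma C.4.** *Let $M$ be a matrix field on $\mathbb T$ with $cI\preceq M\preceq CI$. Let $e$ be deterministic, with $0<e\le C$, $|\nabla e|\le Ce/h$ and $|D^2e|\le Ce/h^2$. Let $g$ be random, with $|g|\le Cr^2$ and $D^2g+M+eI\succeq0$. Then $g'=g/(1+2e/c)$ satisfies*

$$D^2g'+M\succeq0,\qquad E|Z(g-g')|\le C'h^4\int e,\qquad \|g-g'\|^2\le C'r^4\int e .$$

*Proof.* Put $\theta=(1+2e/c)^{-1}$. Since $|\nabla g|\le Cr$,

$$D^2g'+M\succeq(1-\theta)M-\theta eI-C(r/h)eI\succeq(\theta-Cr/h)\,eI\succeq0 .$$

On a cube $Q$ of side comparable to $r$, the function $g-g'=(1-\theta)g$ belongs to $Cr^2(\inf_Qe)\,\mathcal C(Q)$. Summing over such cubes and using the bound on $E\Theta_Q$ gives the other two assertions. ∎

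**Lemma C.5.** *If $f\in\mathcal F$ is random and $u=f-f_0$, then*

$$E\big|\|u\|_n^2-\|u\|^2\big|=o(1)\,(E\|u\|^2+h^5).$$

*Proof.* Use $\mathcal Q(\ell)$ with $\ell=h^{5/4}$, and discard the boxes of volume less than $n^{-1}\log^{d+4}n$. Each discarded box has a side much shorter than $\ell$, so there are at most $C\ell^{1-d}\log n$ of them. The part of $\Omega$ left uncovered has volume at most $Ch^{(3d+5)/4}\log^{d+5}n=o(h^5)$. Since $|u|\le2$, it contributes $o(h^5)$.

Split every remaining box into $k^d$ congruent cells, where $k=\lceil\log n\rceil$. By Bernstein's inequality, outside a negligible event the number of design points in each cell is within a factor $1\pm1/k$ of its mean. By Lemma C.1, $u^2$ oscillates by at most $C(a_Q(u)+\ell^2)^2/k$ on a cell of $Q$. Summing over the cells bounds the remaining difference by $Ck^{-1}(\|u\|^2+h^5)$. ∎
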